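\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{SA*}{Standing Assumption}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\G}{\Gamma}
\newcommand{\ebar}{\overline{e}}
\newcommand{\abar}{\overline{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The $C^*$-algebraic Bass--Serre theorem]{A short proof of the $C^*$-algebraic Bass--Serre theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brownlowe, Mundey, Pask, Spielberg and Thomas proved that the $C^*$-algebra of a locally finite nonsingular graph of countable groups is the tensor product of an algebra of compact operators with the full crossed product of the boundary of the Bass--Serre tree by the fundamental group. We give a short elementary proof of this theorem, including their formula for the isomorphism. We present the continuous functions on the boundary by one projection for each oriented edge of the tree, with relations that involve no base vertex. The group permutes these projections, so no computation of its action on cylinder sets is needed.
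\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: intro}

A group that acts on a locally finite tree also acts on the compact space of its ends, and the resulting crossed product can often be described by generators and relations. Spielberg \cite{Sp} found Cuntz--Krieger presentations for free products of cyclic groups, and Robertson \cite{Rob} did so for free uniform tree lattices. Okayasu \cite{O1,O2} went on to treat amalgamated free products and finite graphs of finite groups.

Bass--Serre theory \cite{Se,Bass} records a group action on a tree in a graph of groups $\GG$. Brownlowe, Mundey, Pask, Spielberg and Thomas \cite{BMPST} defined a universal $C^*$-algebra $C^*(\GG)$ whenever $\GG$ is locally finite and nonsingular with countable vertex groups. Their main result, the $C^*$-algebraic Bass--Serre theorem \cite[Theorem~4.1]{BMPST}, is an explicit isomorphism of $C^*(\GG)$ with the boundary crossed product tensored by an algebra of compact operators. Since then, Mundey and Rennie \cite{MR} have found a Cuntz--Pimsner model for $C^*(\GG)$, and Brownlowe, Spielberg, Thomas and Wu \cite{BSTW} have studied the $K$-theory of the crossed product. Wu \cite{Wu} has proved an analogous Morita equivalence for directed graphs of groups, using groupoid models for $C^*$-algebras of left cancellative categories together with an equivalence of groupoids. For the theorem itself, the only proof we know in the literature is the original one.

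The purpose of this paper is to give a simpler proof. The argument in \cite{BMPST} describes the boundary of the tree $X$ by cylinder sets issuing from a base vertex. The group moves the base vertex, and can send a cylinder set to the complement of one. One must therefore list the ways in which each generator can act on a cylinder set, repeat the analysis inside $C^*(\GG)$, and compare the two along arbitrary words. We use instead one projection $q_a$ for every oriented edge $a$ of $X$, corresponding to the ends that lie beyond $a$. The relations
\[
q_a+q_{\abar}=1\qquad\text{and}\qquad \sum_{r(a)=y}q_a=1
\]
present $C(\partial X)$ (Lemma~\ref{lem: half-trees}), and automorphisms of $X$ permute them. Hence the crossed product is presented by the group, one projection for each orbit of edges, and three families of relations. A change of generators turns these into the relations of $C^*(\GG)$. The case analysis, the comparison along words, and the use of the fundamental groupoid and of multiplier algebras all disappear. We rely only on the classical description of the fundamental group and its tree (Theorem~\ref{thm: BS}) and on basic facts about $C^*$-algebras.

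Several ingredients come from earlier work. From \cite[Section~4]{BMPST} we take the formula for the isomorphism, the partial isometries $s_e+s_{\ebar}^*$, and the idea of moving them into one corner along a maximal subtree. Lemma~\ref{lem: half-trees} is an unrooted version of the presentation of $C(\partial X)$ given there. The sets of ends lying beyond an edge are standard (see \cite[Section~2.3]{BSTW}, for example), and describing a point by the side of each edge on which it lies is familiar from Sageev's work \cite{Sa}. The closest precedent we know for our presentation of the crossed product is due to Hasegawa \cite[Proposition~3.1.1 and Corollary~4.2.7]{Has}. For an amalgamated free product, he characterises the reduced crossed product of the compactified tree by a universal property involving two complementary projections; see \cite{KP} for a recent application. Our contribution is to run the whole proof through the unrooted presentation. No result from these papers is used below.

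Sections~\ref{sec: background} and~\ref{sec: algebra} contain the definitions and their immediate consequences. The theorem is stated and proved in Section~\ref{sec: main}.

\section{Background}\label{sec: background}

We follow the conventions of \cite{BMPST}, so that the two statements of the theorem can be compared directly.

\subsection{Graphs and trees}

A \emph{graph} $\G$ has countable sets $\G^0$ of vertices and $\G^1$ of edges, maps $r,s\colon\G^1\to\G^0$, and a fixed-point-free involution $e\mapsto\ebar$ of $\G^1$ with $r(\ebar)=s(e)$. A \emph{path} $e_1e_2\dots e_n$ satisfies $s(e_i)=r(e_{i+1})$, and has range $r(e_1)$ and source $s(e_n)$. It is \emph{reduced} if $e_{i+1}\ne\overline{e_i}$ for all $i$. Vertices count as paths of length zero, and we also allow infinite paths $e_1e_2\dots$. A \emph{tree} is a graph with exactly one reduced path of any given range and source. A graph is \emph{locally finite} if every set $r^{-1}(x)$ is finite, and a tree is \emph{nonsingular} if every such set has at least two elements.

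\subsection{Bass--Serre theory}

A \emph{graph of groups} $\GG=(\G,G)$ is a connected graph $\G$ with groups $G_x$ for $x\in\G^0$, groups $G_e=G_{\ebar}$ for $e\in\G^1$, and monomorphisms $\alpha_e\colon G_e\to G_{r(e)}$. Fix transversals $\Sigma_e\ni1$ for $G_{r(e)}/\alpha_e(G_e)$. We call $\GG$ \emph{locally finite} if $\G$ is locally finite and every $\Sigma_e$ is finite, and \emph{nonsingular} if $|\Sigma_e|>1$ whenever $e$ is the only edge with range $r(e)$.

\begin{SA*}
From now on $\GG$ is a locally finite nonsingular graph of countable groups, $v\in\G^0$ is a base vertex, and $T$ is a maximal subtree of $\G$. As is implicit in \cite{BMPST}, $\G$ has at least one edge. (Otherwise the boundary is empty.)
\end{SA*}

The \emph{path group} is generated by the groups $G_x$ and the set $\G^1$, subject to $\ebar=e^{-1}$ and $\alpha_e(g)e=e\alpha_{\ebar}(g)$ for $g\in G_e$. Let $\pi[x,y]$ be the set of its elements $g_1e_1\dots g_ne_ng_{n+1}$, where $e_1\dots e_n$ is a path with range $x$ and source $y$, $g_i\in G_{r(e_i)}$ for $i\le n$, and $g_{n+1}\in G_y$. The \emph{fundamental group} is
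\[
\Lambda:=\pi_1(\GG,v):=\pi[v,v].
\]
If $e_1\dots e_n$ is the reduced path in $T$ with range $x$ and source $y$, we write $[x,y]$ for the word $1e_1\dots1e_n$ and for its value in the path group. For $g\in G_x$ and $e\in\G^1$, define elements of $\Lambda$ by
\[
\eps(g):=[v,x]\,g\,[x,v]\qquad\text{and}\qquad\eps(e):=[v,r(e)]\,e\,[s(e),v].
\]

The \emph{Bass--Serre tree} $X:=X_{\GG,v}$ has vertex set $\bigsqcup_{x\in\G^0}\pi[v,x]/G_x$. An edge joins $\gamma G_x$ to $\gamma'G_y$ when $\gamma^{-1}\gamma'\in G_xeG_y$ for some $e\in\G^1$ with range $x$ and source $y$. The group $\Lambda$ acts on $X$ by left multiplication. The following classical facts are in \cite[Section~I.5]{Se}, and in this notation in \cite[1.13, 1.17, 1.18 and 1.20]{Bass}.

\begin{thm}\label{thm: BS}
\leavevmode
\begin{enumerate}
\item The elements $\eps(g)$ and $\eps(e)$ generate $\Lambda$. Defining relations for them are the relations of the vertex groups, together with
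\[
\eps(\ebar)=\eps(e)^{-1},\qquad \eps(\alpha_e(g))\eps(e)=\eps(e)\eps(\alpha_{\ebar}(g))
\]
for $e\in\G^1$ and $g\in G_e$, and $\eps(e)=1$ for $e\in T^1$.
\item The graph $X$ is a tree. For $\gamma\in\pi[v,x]$, the neighbours of $\gamma G_x$ are the vertices $\gamma hfG_{s(f)}$ with $r(f)=x$ and $h\in\Sigma_f$, and these are pairwise distinct.
\end{enumerate}
\end{thm}

In particular $X$ is locally finite and nonsingular. We lift each $x\in\G^0$ to the vertex $o_x:=[v,x]G_x$. We lift each $e\in\G^1$ to the edge $a_e$ with range $o_{r(e)}$ and source $[v,r(e)]eG_{s(e)}=\eps(e)o_{s(e)}$. These lifts have the following standard properties.

\begin{lem}\label{lem: lifts}
\leavevmode
\begin{enumerate}
\item Every vertex of $X$ is a translate of some $o_x$. The edges with range $o_x$ are, without repetition, the $\eps(h)a_f$ with $r(f)=x$ and $h\in\Sigma_f$.
\item Every edge of $X$ is a translate of exactly one $a_e$, and the stabiliser of $a_e$ is $\eps(\alpha_e(G_e))$.
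\item The reverse of $a_e$ is $\eps(e)a_{\ebar}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi[v,x]=\Lambda[v,x]$, each vertex is a translate of exactly one $o_x$. The stabiliser of $o_x$ is $\eps(G_x)$. For $g\in G_{r(e)}$, the source of $\eps(g)a_e$ is $[v,r(e)]geG_{s(e)}$. This and Theorem~\ref{thm: BS}(2) give (1), and it also shows that $\eps(\alpha_e(G_e))$ fixes $a_e$. By (1), every edge is a translate of some $a_e$. If $\gamma a_e=a_f$, then comparing ranges gives $r(e)=r(f)$ and $\gamma=\eps(h\alpha_e(g))$ with $h\in\Sigma_e$ and $g\in G_e$. So $\eps(h)a_e=a_f$, and (1) forces $e=f$ and $h=1$. This proves (2). Both edges in (3) have range $\eps(e)o_{s(e)}$ and source $o_{r(e)}$.
\end{proof}

\subsection{Boundaries of trees}\label{subsec: boundaries}

Two infinite reduced paths in $X$ are equivalent if they become equal when finitely many initial edges are deleted from each. The \emph{boundary} $\partial X$ is the set of equivalence classes, and automorphisms of $X$ act on it in the obvious way. For each vertex $y$, every class contains exactly one path with range $y$. Taking $y=o_v$ identifies $\partial X$, as a $\Lambda$-space, with the space called $v\partial X_\GG$ in \cite{BMPST}.

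For a finite reduced path $\mu$ with range $o_v$, the \emph{cylinder set} $Z(\mu)$ consists of the classes of infinite reduced paths that begin with $\mu$. Cylinder sets are nonempty, because $X$ is nonsingular. They form a base of compact open sets for a compact Hausdorff topology on $\partial X$.

The statement of the theorem labels cylinder sets by words. A \emph{$\GG$-path} is a word $\mu=g_1e_1\dots g_ne_n$ in which $e_1\dots e_n$ is a path in $\G$, $g_i\in\Sigma_{e_i}$, and $g_{i+1}e_{i+1}\ne1\overline{e_i}$. When $r(e_1)=v$, the cosets $G_v,\ g_1e_1G_{s(e_1)},\ \dots,\ \mu G_{s(e_n)}$ are the successive vertices of a reduced path in $X$, and $Z(\mu)$ denotes the cylinder set of that path.

For $a\in X^1$, let $\Omega(a)$ be the set of classes of infinite reduced paths with first edge $a$. These are the ends of the half-tree that contains $s(a)$ when $a$ and $\abar$ are removed. For all $a\in X^1$, $y\in X^0$ and $\gamma\in\Lambda$ we have
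\begin{equation}\label{eq: geometry}
\Omega(a)\sqcup\Omega(\abar)=\partial X,\qquad
\bigsqcup_{r(b)=y}\Omega(b)=\partial X,\qquad
\gamma\Omega(a)=\Omega(\gamma a).
\end{equation}
If $a$ is the last edge of a reduced path $\mu$ with range $o_v$, then $\Omega(a)=Z(\mu)$. For every edge $a$, one of $a$ and $\abar$ has this form, so $\Omega(a)$ is clopen. We write $\chi_a$ for its characteristic function.

\subsection{$C^*$-algebra background}

Homomorphisms between $C^*$-algebras are understood to be $*$-homomorphisms. We use the fact that if a finite sum of projections is a projection, then its terms are mutually orthogonal. The standard matrix units of $\KK:=\KK(\ell^2(\G^0))$ are denoted $\theta_{x,y}$.

Let $A:=C(\partial X)$, with the action $\tau_\gamma(f)=f\circ\gamma^{-1}$, so that $\tau_\gamma(\chi_a)=\chi_{\gamma a}$. A \emph{covariant representation} in a unital $C^*$-algebra $B$ consists of a unital homomorphism $\rho\colon A\to B$ and a unitary representation $w$ of $\Lambda$ in $B$ such that $w(\gamma)\rho(f)w(\gamma)^*=\rho(\tau_\gamma(f))$. The \emph{full crossed product}
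\[
D:=C(\partial X)\rtimes_\tau\Lambda
\]
is generated by a covariant representation $(i_A,i_\pi)$ that is universal: for each $(\rho,w)$ there is a homomorphism $\sigma\colon D\to B$ with $\sigma\circ i_A=\rho$ and $\sigma\circ i_\pi=w$.

\section{The graph of groups $C^*$-algebra}\label{sec: algebra}

We recall the definition from \cite[Section~3]{BMPST}, and then rewrite the relations in a form suited to the proof.

\begin{dfn}
A \emph{$\GG$-family} consists of partial isometries $S_e$, for $e\in\G^1$, and elements $U_{x,g}$, for $x\in\G^0$ and $g\in G_x$, such that $U_{x,g}U_{x,h}=U_{x,gh}$, $U_{x,g}^*=U_{x,g^{-1}}$, and the following hold for all $e\in\G^1$:
\begin{enumerate}
\item[(G1)] $U_{x,1}U_{y,1}=0$ when $x\ne y$;
\item[(G2)] $U_{r(e),\alpha_e(g)}S_e=S_eU_{s(e),\alpha_{\ebar}(g)}$ for $g\in G_e$;
\item[(G3)] $U_{s(e),1}=S_e^*S_e+S_{\ebar}S_{\ebar}^*$;
\item[(G4)] $\displaystyle S_e^*S_e=\sum_{\substack{r(f)=s(e),\,h\in\Sigma_f\\ hf\ne1\ebar}}U_{s(e),h}S_fS_f^*U_{s(e),h}^*$.
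\end{enumerate}
The algebra $C^*(\GG)$ is the $C^*$-algebra generated by a universal $\GG$-family, which we denote $\{u_{x,g},s_e\}$.
\end{dfn}

\begin{lem}\label{lem: t}
Put $t_e:=s_e+s_{\ebar}^*$. For $e\in\G^1$, $g\in G_e$ and $x\in\G^0$ we have
\begin{enumerate}
\item $t_{\ebar}=t_e^*$, \ $t_e^*t_e=u_{s(e),1}$, \ $t_et_e^*=u_{r(e),1}$ \ and \ $s_e=s_es_e^*t_e$;
\item $u_{r(e),\alpha_e(g)}t_e=t_eu_{s(e),\alpha_{\ebar}(g)}$;
\item $u_{r(e),\alpha_e(g)}s_es_e^*u_{r(e),\alpha_e(g)}^*=s_es_e^*$;
\item $s_es_e^*+t_es_{\ebar}s_{\ebar}^*t_e^*=u_{r(e),1}$;
\item $\sum_{r(f)=x,\,h\in\Sigma_f}u_{x,h}s_fs_f^*u_{x,h}^*=u_{x,1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The two projections on the right of (G3) are orthogonal, so $s_es_{\ebar}=0$ for every $e$. Expanding the products and using (G3) gives (1). For (2), add (G2) to the adjoint of (G2) for $\ebar$ and $g^{-1}$. By (G2) and (G3), the left side of (3) is $s_eu_{s(e),1}s_e^*=s_es_e^*$. Since $t_es_{\ebar}=s_{\ebar}^*s_{\ebar}$, identity (4) is (G3) for $\ebar$. For (5), choose $e$ with $s(e)=x$ and substitute (G4) into (G3).
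\end{proof}

\section{A $C^*$-algebraic Bass--Serre theorem}\label{sec: main}

For $e\in\G^1$ with $r(e)\ne v$, let $\underleftarrow{e}$ be the last edge of $[v,r(e)]$. When $r(e)=v$, we regard the condition $\underleftarrow{e}\ne\ebar$ as true.

\begin{thm}[{\cite[Theorem~4.1]{BMPST}}]\label{thm: main}
For every locally finite nonsingular graph of countable groups $\GG=(\G,G)$ there is an isomorphism
\[
\Phi\colon C^*(\GG)\to\KK(\ell^2(\G^0))\otimes\big(C(v\partial X_\GG)\rtimes_\tau\pi_1(\GG,v)\big)
\]
such that, for $x\in\G^0$, $g\in G_x$ and $e\in\G^1$, we have $\Phi(u_{x,g})=\theta_{x,x}\otimes i_\pi(\eps(g))$ and
\[
\Phi(s_e)=
\begin{cases}
\theta_{r(e),s(e)}\otimes i_A(\chi_{Z([v,r(e)]1e)})\,i_\pi(\eps(e))&\text{if }\underleftarrow{e}\ne\ebar,\\
\theta_{r(e),s(e)}\otimes i_A(\chi_{Z([v,r(e)])^c})&\text{if }\underleftarrow{e}=\ebar.
\end{cases}
\]
\end{thm}

We first present $C(\partial X)$ in Lemma~\ref{lem: half-trees}, and deduce a presentation of the crossed product $D$ in Proposition~\ref{prop: universal}. We then construct a surjection $\Phi$ in Proposition~\ref{prop: Phi} and a left inverse in Proposition~\ref{prop: Psi}. The two cases in the formula for $\Phi(s_e)$ appear only at the end, when we translate back to cylinder sets.

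\begin{lem}\label{lem: half-trees}
The functions $\chi_a$ span a dense subspace of $C(\partial X)$. Suppose that $\{q_a:a\in X^1\}$ are projections in a unital $C^*$-algebra $B$ such that
\begin{enumerate}
\item[\textup{(H1)}] $q_a+q_{\abar}=1$ for all $a\in X^1$; and
\item[\textup{(H2)}] $\sum_{r(a)=y}q_a=1$ for all $y\in X^0$.
\end{enumerate}
Then there is a unital homomorphism $\rho\colon C(\partial X)\to B$ with $\rho(\chi_a)=q_a$ for all $a\in X^1$.
\end{lem}

\begin{proof}
Comparing (H1) with (H2) at $s(a)$ gives
\begin{equation}\label{eq: refine}
q_a=\sum_{r(b)=s(a),\ b\ne\abar}q_b .
\end{equation}
By \eqref{eq: geometry}, the $\chi_a$ satisfy (H1) and (H2), and hence also \eqref{eq: refine}.

For $n\ge1$, let $E_n$ be the set of last edges of the reduced paths of length $n$ with range $o_v$. As $a$ runs through $E_n$, the index sets in \eqref{eq: refine} partition $E_{n+1}$. Starting from (H2) at $o_v$, we get $\sum_{a\in E_n}q_a=1$ for all $n$. In particular, the terms of this sum are mutually orthogonal. The sets $\Omega(a)$ with $a\in E_n$ are the cylinder sets of length $n$, so they are nonempty and partition $\partial X$. Thus $\chi_a\mapsto q_a$ defines a unital homomorphism $\rho_n$ on the $C^*$-algebra $A_n:=\operatorname{span}\{\chi_a:a\in E_n\}$.

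By \eqref{eq: refine}, $A_n\subseteq A_{n+1}$ and $\rho_{n+1}$ extends $\rho_n$. The union of the $A_n$ separates points, so it is dense, and the contractions $\rho_n$ extend to a homomorphism $\rho$ on $C(\partial X)$. For each edge $a$, either $a$ or $\abar$ lies in some $E_n$. So (H1) gives $\rho(\chi_a)=q_a$ for all $a$.
\end{proof}

\begin{dfn}
A \emph{boundary pair} $(w,p)$ in a unital $C^*$-algebra consists of a unitary representation $w$ of $\Lambda$ and projections $\{p_e:e\in\G^1\}$ such that, with $w_g:=w(\eps(g))$ and $w_e:=w(\eps(e))$,
\begin{enumerate}
\item[(P1)] $w_{\alpha_e(g)}p_ew_{\alpha_e(g)}^*=p_e$ for $e\in\G^1$ and $g\in G_e$;
\item[(P2)] $p_e+w_ep_{\ebar}w_e^*=1$ for $e\in\G^1$; and
\item[(P3)] $\sum_{r(f)=x,\,h\in\Sigma_f}w_hp_fw_h^*=1$ for $x\in\G^0$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop: universal}
The representation $i_\pi$ and the projections $i_A(\chi_{a_e})$ form a boundary pair that generates $D$. For every boundary pair $(w,p)$ in a unital $C^*$-algebra $B$, there is a homomorphism $\sigma\colon D\to B$ with $\sigma\circ i_\pi=w$ and $\sigma(i_A(\chi_{a_e}))=p_e$ for all $e\in\G^1$.
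\end{prop}

\begin{proof}
Let $w$ be any unitary representation of $\Lambda$. By Lemma~\ref{lem: lifts}(2), the formula
\[
q_{\gamma a_e}=w(\gamma)p_ew(\gamma)^*
\]
is a bijection between families of projections $(p_e)_{e\in\G^1}$ satisfying (P1) and families of projections $(q_a)_{a\in X^1}$ that are \emph{equivariant}, meaning that $q_{\gamma a}=w(\gamma)q_aw(\gamma)^*$ for all $\gamma$ and $a$. Under this bijection, (P2) is (H1) at $a_e$ by Lemma~\ref{lem: lifts}(3), and (P3) is (H2) at $o_x$ by Lemma~\ref{lem: lifts}(1). Every edge and vertex is a translate of one of these. So boundary pairs correspond exactly to equivariant families satisfying (H1) and (H2).

By \eqref{eq: geometry}, the projections $i_A(\chi_a)$ form such a family for $w=i_\pi$. Together with $i_\pi(\Lambda)$ they generate $D$, which proves the first assertion. Given a boundary pair $(w,p)$, apply Lemma~\ref{lem: half-trees} to the corresponding family $(q_a)$ to obtain $\rho$. Then
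\[
w(\gamma)\rho(\chi_a)w(\gamma)^*=q_{\gamma a}=\rho(\tau_\gamma(\chi_a)).
\]
Since the $\chi_a$ span a dense subspace, $(\rho,w)$ is covariant, and it induces $\sigma$.
\end{proof}

From here on, $(w,p)$ is the boundary pair in $D$ given by $w=i_\pi$ and $p_e=i_A(\chi_{a_e})$.

\begin{prop}\label{prop: Phi}
There is a surjective homomorphism $\Phi\colon C^*(\GG)\to\KK\otimes D$ with
\[
\Phi(u_{x,g})=\theta_{x,x}\otimes w_g\qquad\text{and}\qquad\Phi(s_e)=\theta_{r(e),s(e)}\otimes p_ew_e .
\]
\end{prop}

\begin{proof}
Call the proposed images $U_{x,g}$ and $S_e$. The $U_{x,g}$ represent the vertex groups and satisfy (G1). By (P1) and Theorem~\ref{thm: BS}(1),
\[
w_{\alpha_e(g)}p_ew_e=p_ew_{\alpha_e(g)}w_e=p_ew_ew_{\alpha_{\ebar}(g)},
\]
which gives (G2). Relation (P2) for $\ebar$ says that $w_e^*p_ew_e=1-p_{\ebar}$. So $S_e$ is a partial isometry with
\[
S_eS_e^*=\theta_{r(e),r(e)}\otimes p_e\qquad\text{and}\qquad S_e^*S_e=\theta_{s(e),s(e)}\otimes(1-p_{\ebar}).
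\]
Now (G3) is immediate, and (G4) is (P3) at $s(e)$ with the term $p_{\ebar}$ moved to the other side. Hence $\Phi$ exists.

By (P2) we have $p_ew_e+w_ep_{\ebar}=w_e$, that is, $\Phi(t_e)=\theta_{r(e),s(e)}\otimes w_e$. Since $w_e=1$ for $e\in T^1$, multiplying along paths in $T$ shows that the range of $\Phi$ contains every $\theta_{x,y}\otimes1$. Multiplying $U_{x,g}$, $\Phi(t_e)$ and $S_eS_e^*$ on both sides by these elements, we find that the range contains $\theta_{v,v}\otimes d$ for $d=w_g$, $w_e$ and $p_e$. These generate $D$, so the range contains $\theta_{x,y}\otimes d$ for all $x,y\in\G^0$ and $d\in D$. Thus $\Phi$ is surjective.
\end{proof}

\begin{prop}\label{prop: Psi}
There is a homomorphism $\Psi\colon\KK\otimes D\to C^*(\GG)$ with $\Psi\circ\Phi=\id$.
\end{prop}

\begin{proof}
Let $B:=u_{v,1}C^*(\GG)u_{v,1}$, which has identity $1_B=u_{v,1}$. Put $z_v:=u_{v,1}$, and put $z_x:=t_{e_1}\cdots t_{e_n}$ when $[v,x]=1e_1\dots1e_n$. By Lemma~\ref{lem: t}(1) and (G1),
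\begin{equation}\label{eq: z}
z_x^*z_x=u_{x,1},\qquad z_xz_x^*=1_B,\qquad z_xz_y^*=0\ \text{ for }x\ne y .
\end{equation}
So the maps $b\mapsto z_xbz_y^*$ from $u_{x,1}C^*(\GG)u_{y,1}$ to $B$ preserve adjoints and composable products, and send each $u_{x,1}$ to $1_B$. We apply them to define
\[
w'_g:=z_xu_{x,g}z_x^*,\qquad w'_e:=z_{r(e)}t_ez_{s(e)}^*,\qquad p'_e:=z_{r(e)}s_es_e^*z_{r(e)}^* .
\]
If $e\in T^1$, then after interchanging $e$ and $\ebar$ if necessary we have $z_{s(e)}=z_{r(e)}t_e$, so $w'_e=w'_{\ebar}=1_B$. With parts (1) and (2) of Lemma~\ref{lem: t}, this shows that the $w'_g$ and $w'_e$ are unitaries satisfying the relations of Theorem~\ref{thm: BS}(1). They therefore define a representation $w'$ of $\Lambda$. Parts (3), (4) and (5) of the same lemma become (P1), (P2) and (P3) for $(w',p')$. Proposition~\ref{prop: universal} now gives a homomorphism $\sigma\colon D\to B$ carrying $(w,p)$ to $(w',p')$.

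By \eqref{eq: z}, the formula
\[
\Psi(\theta_{x,y}\otimes d):=z_x^*\sigma(d)z_y
\]
defines a homomorphism on $\KK(\ell^2(F))\otimes D$ for each finite $F\subseteq\G^0$. These homomorphisms are compatible and contractive, so they extend to $\KK\otimes D$. Finally, \eqref{eq: z} and Lemma~\ref{lem: t}(1) give
\begin{align*}
\Psi(\Phi(u_{x,g}))&=z_x^*w'_gz_x=u_{x,g},\\
\Psi(\Phi(s_e))&=z_{r(e)}^*p'_ew'_ez_{s(e)}=s_es_e^*t_e=s_e .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Propositions~\ref{prop: Phi} and~\ref{prop: Psi}, $\Phi$ is an isomorphism. It has the stated value on $u_{x,g}$, and
\[
\Phi(s_e)=\theta_{r(e),s(e)}\otimes i_A(\chi_{\Omega(a_e)})\,i_\pi(\eps(e)).
\]
If $\underleftarrow{e}\ne\ebar$, then $[v,r(e)]1e$ is a $\GG$-path, and the corresponding path in $X$ ends with $a_e$. So $\Omega(a_e)=Z([v,r(e)]1e)$. If $\underleftarrow{e}=\ebar$, then $e\in T^1$ and $\eps(e)=1$. The path in $X$ corresponding to $[v,r(e)]=[v,s(e)]1\ebar$ ends with $a_{\ebar}$, which is the reverse of $a_e$ by Lemma~\ref{lem: lifts}(3). So $\Omega(a_e)=Z([v,r(e)])^c$ by \eqref{eq: geometry}. In both cases we have the stated formula.
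\end{proof}

\begin{rmk}
The proof never uses countability. It uses nonsingularity only in Lemma~\ref{lem: half-trees}, to know that the sets $\Omega(a)$ are nonempty, and this can be avoided. If $\Omega(a)$ is empty, then by K\"onig's lemma only finitely many reduced paths begin with $a$. Iterating \eqref{eq: refine} then gives $q_a=0$, so $\rho_n$ is still well defined. Theorem~\ref{thm: main} therefore holds for every locally finite graph of groups whose Bass--Serre tree is infinite.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Covering theory for graphs of groups}, J. Pure Appl. Algebra \textbf{89} (1993), 3--47.

\bibitem{BMPST} N. Brownlowe, A. Mundey, D. Pask, J. Spielberg and A. Thomas, \emph{$C^*$-algebras associated to graphs of groups}, Adv. Math. \textbf{316} (2017), 114--186; arXiv:1602.01919.

\bibitem{BSTW} N. Brownlowe, J. Spielberg, A. Thomas and V. Wu, \emph{Group actions on multitrees and the $K$-theory of their crossed products}, arXiv:2311.05285.

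\bibitem{Has} K. Hasegawa, \emph{Bass--Serre trees of amalgamated free product $C^*$-algebras}, arXiv:1609.08837.

\bibitem{KP} M. Klisse and M. Pagliero, \emph{A new characterisation of selflessness}, arXiv:2610.32395.

\bibitem{MR} A. Mundey and A. Rennie, \emph{A Cuntz--Pimsner model for the $C^*$-algebra of a graph of groups}, arXiv:2005.06141.

\bibitem{O1} R. Okayasu, \emph{Cuntz--Krieger--Pimsner algebras associated with amalgamated free product groups}, Publ. Res. Inst. Math. Sci. \textbf{38} (2002), 147--190.

\bibitem{O2} R. Okayasu, \emph{$C^*$-algebras associated with the fundamental groups of graphs of groups}, Math. Scand. \textbf{97} (2005), 49--72.

\bibitem{Rob} G. Robertson, \emph{Boundary operator algebras for free uniform tree lattices}, Houston J. Math. \textbf{31} (2005), 913--935.

\bibitem{Sa} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

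\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin--New York, 1980.

\bibitem{Sp} J. Spielberg, \emph{Free-product groups, Cuntz--Krieger algebras, and covariant maps}, Internat. J. Math. \textbf{2} (1991), 457--476.

\bibitem{Wu} V. Wu, \emph{$C^*$-algebras associated to directed graphs of groups, and models of Kirchberg algebras}, arXiv:2403.02849.

\end{thebibliography}

\end{document}
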